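# A short proof of the solvability of the two-dimensional Grad–Rubin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Orán and Velázquez proved that the Grad–Rubin boundary value problem for the magneto-hydrostatic equations in a periodic channel is uniquely solvable near a constant field. We give a short proof that uses only Schauder's theorem for the Laplacian and the contraction principle. In coordinates that straighten the field lines, the unknown pressure enters linearly. The resulting linear problem is solved explicitly by a reflection symmetry.

## 1. The theorem and its history

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\mathbb T\times[0,L]$, with boundary circles $\Gamma_0=\{y=0\}$ and $\Gamma_L=\{y=L\}$. The magneto-hydrostatic equations $j\times B=\nabla p$, $j=\nabla\times B$, $\nabla\cdot B=0$ read

$$
j\,(-B_2,B_1)=\nabla p,\qquad j=\partial_xB_2-\partial_yB_1,\qquad \operatorname{div}B=0\quad\text{in }\Omega. \tag{1}
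$$

Grad and Rubin [8] proposed prescribing the normal component of $B$ on the whole boundary, and the tangential component where the field enters:

$$
B_2=1+f\ \text{ on }\partial\Omega,\qquad B_1=g\ \text{ on }\Gamma_0. \tag{2}
$$

Fix $\alpha\in(0,1)$ and put $e=(0,1)$. We write $|u|_k=\sum_{|\beta|\le k}\|\partial^\beta u\|_{C^{0,\alpha}}$ for the norm of $C^{k,\alpha}$, on $\Omega$ or on its boundary.

**Theorem.** *There are $\delta_0,\rho,C_0>0$, depending only on $\alpha$ and $L$, with the following property. Let $f\in C^{2,\alpha}(\partial\Omega)$ and $g\in C^{2,\alpha}(\Gamma_0)$ satisfy*

$$
\int_{\Gamma_0}f\,dx=\int_{\Gamma_L}f\,dx,\qquad \delta:=|f|_2+|g|_2\le\delta_0 .
$$

*(a) Problem (1)–(2) has a solution $(B,p)\in C^{2,\alpha}(\Omega)\times C^{2,\alpha}(\Omega)$ with $|B-e|_2\le C_0\delta$.*

*(b) Up to an additive constant in $p$, it has at most one solution $(B,p)\in C^{1,\alpha}(\Omega)\times C^1(\Omega)$ with $|B-e|_1\le\rho$.*

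In particular, for every sufficiently small $M$, data with $\delta\le M/C_0$ determine exactly one field $B$ with $|B-e|_2\le M$. This is the main theorem of Alonso-Orán and Velázquez [3, Theorem 1.1], with the smallness condition under which it is proved there [3, Theorem 7.1]. The statement of [3, Theorem 1.1] uses one letter $M$ for both bounds; Section 6 shows that the two bounds must be distinguished. The version for the steady Euler equations follows by taking velocity $B$ and pressure $-p-|B|^2/2$.

**Previous proofs.** The proof in [3] extends Alber's vorticity transport method [1]. It transports the current from its unknown inflow value $j_0$ and recovers the field from a div–curl system. The tangential condition then becomes an integral equation for $j_0$, whose kernel depends on the flow of the field. Most of [3] is devoted to Hölder estimates for the resulting non-convolution singular integrals.

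The method was extended to three dimensions in [2]. It was extended to more general domains in [9], using pseudodifferential operators of limited regularity; see also [10] for an exterior problem. Yang [12] treats five other boundary conditions and remarks on the difficulty of this one. To my knowledge, every previous proof of the theorem inverts the field-dependent integral equation for $j_0$.

**What is new.** The contribution is the proof. It has no transport problem, div–curl problem or integral equation, and it estimates no kernel or Fourier multiplier. It inverts one fixed linear operator, by solving two Dirichlet problems for the Laplacian (Lemma 1). As a by-product, uniqueness holds in a $C^{1,\alpha}$ neighbourhood of $e$, a larger class than in [3]. No result of the papers above is used.

Taking the stream function as a coordinate is a classical idea of von Mises [11] and Dubreil-Jacotin [6]. See [4, 5] for recent uses in which the vorticity or Bernoulli function is given, whereas here it is unknown. Contracting a ball in a weaker norm is a standard device, also used in [3].

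## 2. Standard tools

Only the indices $k\le3$ are needed. Unless stated otherwise, $C$ depends only on $\alpha$ and $L$.

**Schauder's theorem.** *For $k\ge2$, the map $u\mapsto(\Delta u,u|_{\partial\Omega})$ is an isomorphism from $C^{k,\alpha}(\Omega)$ onto $C^{k-2,\alpha}(\Omega)\times C^{k,\alpha}(\partial\Omega)$.*

See [7, Theorems 6.14 and 6.19]. These apply because $z\mapsto \exp(iz)$ maps $\Omega$ conformally onto a plane annulus.

We also use elementary Hölder calculus, starting with $|uv|_k\le C|u|_k|v|_k$. For a real function $u$ on $\Omega$, set

$$
\Phi_u(s,y)=(s+u(s,y),\,y).
$$

This map sends each circle $\{y=\text{const}\}$ to itself. For $k\ge1$ and $F$ defined on $\Omega$ or on a boundary circle, the chain rule gives

$$
|F\circ\Phi_u|_k\le C|F|_k, \tag{3}
$$

where $C$ also depends on an upper bound for $|u|_k$.

Let $\mathcal U=\{u\in C^{2,\alpha}(\Omega):\partial_1u>-1\}$. For $u\in\mathcal U$, the map $\Phi_u$ is a diffeomorphism of $\Omega$. Its inverse is $\Phi_{u^*}$, where $u^*:=-u\circ\Phi_u^{-1}$. We have $u^*\in\mathcal U$, $u^{**}=u$, and

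$$
\nabla u^*=-\frac{\nabla u}{1+u_s}\circ\Phi_{u^*}. \tag{4}
$$

It follows that, for $k\geq 1$,

$$
|u^*|_k\le C|u|_k\qquad\text{if }|u|_k\le\tfrac12 . \tag{5}
$$

Indeed, (4) bounds the Lipschitz constant of $\Phi_{u^*}$, and then gives (5) for $k=1$. Induction using (3) and (4) gives the other cases.

## 3. The linear problem

**Lemma 1.** *Let $k\in\{2,3\}$, $R\in C^{k-2,\alpha}(\Omega)$, $a\in C^{k,\alpha}(\partial\Omega)$ and $\gamma\in C^{k-1,\alpha}(\Gamma_0)$. There is exactly one $u\in C^{k,\alpha}(\Omega)$ such that, for some $P\in C^1(\mathbb T)$ and $\lambda\in\mathbb R$,*

$$
\Delta u=R+P'(s)\ \text{ in }\Omega,\qquad u=a,\ \ u_y=\gamma\ \text{ on }\Gamma_0,\qquad u=a+\lambda\ \text{ on }\Gamma_L .
$$

*The solution $u=S(R,a,\gamma)$ is linear in the data, and*

$$
|S(R,a,\gamma)|_k\le C\big(|R|_{k-2}+|a|_k+|\gamma|_{k-1}\big). \tag{6}
$$

*Proof. Existence.* Subtract the solution of the Dirichlet problem with data $(R,a)$. By Schauder's theorem, this reduces existence and (6) to the case $R=0$, $a=0$.

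Write $\gamma=\bar\gamma+G'$, where $\bar\gamma$ is the mean of $\gamma$, $G\in C^{k,\alpha}(\mathbb T)$ and $G(0)=0$. Let $V\in C^{k,\alpha}(\Omega)$ solve

$$
\Delta V=0,\qquad V=G\ \text{ on }\Gamma_0,\qquad V=-G\ \text{ on }\Gamma_L .
$$

Uniqueness for the Dirichlet problem gives $V(s,L-y)=-V(s,y)$. Define

$$
u(s,y)=\bar\gamma\,y+\int_0^yV_s(s,t)\,dt .
$$

Then $u=0$ on $\Gamma_0$ and, by the symmetry of $V$, $u=\bar\gamma L$ on $\Gamma_L$. Since $V_{ss}=-V_{yy}$,

$$
u_s=V_y(s,0)-V_y(s,y),\qquad u_y=\bar\gamma+V_s(s,y).
$$

Hence $u_y=\gamma$ on $\Gamma_0$, and $\Delta u=P'(s)$ with $P=V_y(\cdot,0)$. The same formulas give

$$
|u|_k\le C(|\bar\gamma|+|V|_k)\le C|\gamma|_{k-1}.
$$

*Uniqueness* (compare [3, §2]). For zero data, the Fourier coefficients of $u$ in $s$ satisfy

$$
\hat u_n''-n^2\hat u_n=in\hat P_n,\qquad \hat u_n(0)=\hat u_n'(0)=0 .
$$

Thus $\hat u_0=0$. For $n\ne0$ we get $\hat u_n(y)=i\hat P_n(\cosh ny-1)/n$. Since $u$ is constant on $\Gamma_L$, we also have $\hat u_n(L)=0$, which forces $\hat P_n=0$. So $u=0$. Linearity of $S$ follows from uniqueness. ∎

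## 4. Straightening the field lines

Assume $\delta\le\frac12$. Let $\bar f$ be the common mean of $f$ on the two circles, and put $c=1+\bar f$. The substitution $(B,p)\mapsto(B/c,\,p/c^2)$ preserves (1) and replaces the data by $((f-\bar f)/c,\ g/c)$. Since $|c-1|\le\delta$, it affects only the constants in the theorem. **We therefore assume $\bar f=0$.**

The functions

$$
h(x,y)=\int_0^xf(t,y)\,dt\ \text{ on }\partial\Omega,\qquad w=\frac g{1+f}\ \text{ on }\Gamma_0
$$

are then periodic, and

$$
|h|_3+|w|_2\le C\delta. \tag{7}
$$

To each $u\in\mathcal U$ associate the divergence-free field

$$
B[u]=(-u^*_y,\ 1+u^*_x).
$$

Its stream function is $s=x+u^*(x,y)$, so its field lines are the graphs $x=s+u(s,y)$.

For $\xi\in\mathbb R^2$ with $\xi_1>-1$, set

$$
N(\xi)=\left(\xi_1+\frac{1+\xi_2^2}{2(1+\xi_1)^2}-\frac12,\ \ \xi_2-\frac{\xi_2}{1+\xi_1}\right).
$$

This map is smooth, and both $N$ and its Jacobian $N'$ vanish at $0$. Define $T:\mathcal U\to C^{2,\alpha}(\Omega)$ by

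$$
Tu=S\big(\operatorname{div}N(\nabla u),\ -h\circ\Phi_u,\ w\circ\Phi_u\big).
$$

**Lemma 2.** *Let $u\in\mathcal U$. Then $Tu=u$ if and only if $u^*(0,0)=0$ and $B[u]$ solves (1)–(2) with some $p\in C^1(\Omega)$.*

*Proof.* Put $B=B[u]$ and $b=B\circ\Phi_u$. By (4),

$$
b=\frac{(u_y,\,1)}{1+u_s}.
$$

We have $ds=B_2\,dx-B_1\,dy$. So in the coordinates $(s,y)$, the derivatives $\partial_x$ and $\partial_y$ become $b_2\partial_s$ and $\partial_y-b_1\partial_s$. Therefore

$$
\begin{aligned}
-j\circ\Phi_u&=\partial_yb_1-b_1\partial_sb_1-b_2\partial_sb_2\\
&=\partial_y\frac{u_y}{1+u_s}-\partial_s\frac{1+u_y^2}{2(1+u_s)^2}
=\Delta u-\operatorname{div}N(\nabla u).
\end{aligned}
$$

The first equation of (1) says that $dp=-j\,ds$. It holds exactly when $p\circ\Phi_u$ is a function $P(s)$ of $s$ alone, with $P'=-j\circ\Phi_u$. Thus a single-valued pressure $p\in C^1(\Omega)$ exists if and only if

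$$
\Delta u=\operatorname{div}N(\nabla u)+P'(s)\quad\text{for some }P\in C^1(\mathbb T). \tag{8}
$$

The condition $B_2=1+f$ says that $u^*-h$ is constant on each boundary circle. The normalization $u^*(0,0)=0$ says that the constant on $\Gamma_0$ is zero. Since $u=-u^*\circ\Phi_u$, these two conditions together are equivalent to

$$
u=-h\circ\Phi_u\ \text{ on }\Gamma_0,\qquad u=-h\circ\Phi_u+\lambda\ \text{ on }\Gamma_L\quad\text{for some }\lambda\in\mathbb R. \tag{9}
$$

Given (9), the condition $B_1=g$ is equivalent to $B_1/B_2=w$, that is, to

$$
u_y=w\circ\Phi_u\ \text{ on }\Gamma_0. \tag{10}
$$

By Lemma 1, conditions (8)–(10) hold exactly when $u=Tu$. ∎

## 5. Proof of the theorem

**Estimates for $T$.** Let $k\in\{2,3\}$ and $|u|_k,|v|_k\le\frac12$. Put $z^t=tu+(1-t)v$. For $F=h$ or $F=w$, the fundamental theorem of calculus gives

$$
N(\nabla u)-N(\nabla v)=\int_0^1N'(\nabla z^t)\,\nabla(u-v)\,dt,
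$$

$$
F\circ\Phi_u-F\circ\Phi_v=(u-v)\int_0^1F_x\circ\Phi_{z^t}\,dt .
$$

Since $N'$ is smooth on $\{|\xi|\le\frac12\}$ and $N'(0)=0$, we have $|N'(\nabla z^t)|_{k-1}\le C|z^t|_k$. The first identity therefore yields

$$
|N(\nabla u)-N(\nabla v)|_{k-1}\le C(|u|_k+|v|_k)\,|u-v|_k. \tag{11}
$$

The second identity, with (3) and (7), yields

$$
|h\circ\Phi_u-h\circ\Phi_v|_2+|w\circ\Phi_u-w\circ\Phi_v|_1\le C\delta\,|u-v|_2. \tag{12}
$$

Hence there is $K=K(\alpha,L)\ge1$ such that

$$
|Tu|_3\le K\big(|u|_3^2+\delta\big)\qquad\text{if }|u|_3\le\tfrac12, \tag{13}
$$

$$
|Tu-Tv|_2\le K\big(|u|_2+|v|_2+\delta\big)\,|u-v|_2\qquad\text{if }|u|_2,|v|_2\le\tfrac12. \tag{14}
$$

For (13), use (6) and (11) with $k=3$ and $v=0$, and bound the boundary terms by (3) and (7). For (14), use (6) and (11) with $k=2$, together with (12).

**The fixed point.** Let $\delta\le\delta_0:=1/(8K^2)$, and consider the balls

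$$
E_3=\{u\in C^{3,\alpha}(\Omega):|u|_3\le2K\delta\}\ \subset\ E_2=\{u\in C^{2,\alpha}(\Omega):|u|_2\le1/(4K)\}\ \subset\ \mathcal U .
$$

By (14), $|Tu-Tv|_2\le\frac58|u-v|_2$ on $E_2$. In particular, $T$ has at most one fixed point in $E_2$.

For $u\in E_3$ we have $|u|_3^2\le4K^2\delta^2\le\delta$, so (13) gives $T(E_3)\subset E_3$. By the Arzelà–Ascoli theorem, $E_3$ is closed in $C^{2,\alpha}(\Omega)$, hence complete for the distance $|u-v|_2$. The contraction principle gives a fixed point $u\in E_3$.

**Existence.** By Lemma 2, $B=B[u]$ solves (1)–(2) with some $p\in C^1(\Omega)$. By (5),

$$
|B-e|_2\le C|u^*|_3\le C_0\delta .
$$

Moreover $\nabla p=j(-B_2,B_1)\in C^{1,\alpha}(\Omega)$, so $p\in C^{2,\alpha}(\Omega)$. This proves (a).

**Uniqueness.** Let $(\tilde B,\tilde p)\in C^{1,\alpha}\times C^1$ be any solution with $|\tilde B-e|_1\le\rho$. The field $\tilde B-e$ is divergence free, and its flux through $\Gamma_0$ is $2\pi\bar f=0$. Hence

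$$
\tilde B-e=(-\varphi_y,\varphi_x)
$$

for a single-valued $\varphi\in C^{2,\alpha}(\Omega)$ with $\varphi(0,0)=0$ and $|\varphi|_2\le C\rho$.

If $\rho=\rho(\alpha,L)$ is small enough, then $\varphi\in\mathcal U$ and, by (5), $\tilde u:=\varphi^*\in E_2$. Since $\tilde u^*=\varphi$, we have $\tilde B=B[\tilde u]$, and Lemma 2 gives $T\tilde u=\tilde u$. Thus $\tilde u=u$ and $\tilde B=B$. Finally, (1) gives $\nabla\tilde p=\nabla p$. This proves (b). ∎

## 6. A remark on the constants

The data and the solution cannot in general be bounded by the same number $M$, however small it is. The norm used in [3] is

$$
\|v\|=\max_{|\beta|\le2}\sup|\partial^\beta v|+\sum_{|\beta|=2}[\partial^\beta v]_\alpha ,
$$

which is equivalent to $|v|_2$. Take $f=0$ and a nonconstant $g$ with $\|g\|=M$. Every $C^{2,\alpha}$ solution satisfies

$$
\|B-e\|\ge\|B_1\|\ge M+[\partial_x\partial_yB_1]_\alpha .
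$$

If $\|B-e\|\le M$, then $\partial_x\partial_yB_1$ is constant, hence zero by periodicity. It follows that $\partial_yB_2=-\partial_xB_1=-g'(x)$. Then $0=B_2(x,L)-B_2(x,0)=-Lg'(x)$, a contradiction.

So a constant factor between the two bounds, as in our theorem and in [3, Theorem 7.1], is necessary.
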